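\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Reflectionless Beam Splitters for Many Magnons in Quantum Spin Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The star-shaped spin-wave beam splitter of Yang, Song and Sun is exact for a
single magnon. We derive the matching condition for any number $n$ of
magnons and show that it constrains every finite node, whatever its
interactions. Already for $n=2$, the transmission amplitudes into different
legs must anticommute, so a reflectionless splitter needs a degenerate
memory. The best fidelity with which an $m$-way splitter, reflectionless for
$n$ magnons, turns one magnon into a $W$ state is exactly $(2n+m-2)/(nm)$.
Only the $Y$-shaped splitter can therefore be both reflectionless and fully
coherent. We realize it with two-spin $XY$ couplings alone, with an error
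that is inversely proportional to one strong coupling and independent of the
number of magnons.
\end{abstract}

\maketitle

\section{Introduction}

An optical beam splitter works equally well for one photon and for many. A
counterpart for spin waves was proposed by Yang, Song and Sun \cite{YSS}.
They joined an input $XY$ chain of coupling $J$ to $m$ output chains, and
found that the node does not reflect when its couplings $J_p$ obey
$\sum_pJ_p^2=J^2$. Related devices include oscillator networks
\cite{Plenio}, branched chains for perfect state transfer \cite{DAmico},
spin guides \cite{Makin} and programmable multiports \cite{Morey}. The spin
versions are designed for one excitation. Magnons are hard-core particles,
and the multiports of Ref.~\cite{Morey}, for instance, lose their revival
when a second one is present.

For many magnons, a junction of three $XY$ chains is in general a Kondo
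problem, as shown by Cramp\'e and Trombettoni \cite{CT}. The same authors
found that an auxiliary spin with three-spin couplings turns the junction
into a free-fermion model; see Refs.~\cite{Backens,Ogura} for extensions.
Impurity degrees of freedom also appear in perfectly transmitting duality
defects \cite{Ueda}, and chiral three-spin couplings produce a low-energy
spin circulator \cite{Buccheri}. These constructions do not tell us what the
absence of reflection requires of a node. The known restrictions on defect
scattering \cite{DMS} assume integrability.

In this paper we answer that question without such an assumption, and obtain
four results.
\begin{enumerate}
\item[(i)] For nodes of the form used in Ref.~\cite{YSS}, with the couplings
allowed to be operators, we give a necessary and sufficient matching
condition for every $n$ (Secs.~II and III).
\item[(ii)] For an arbitrary finite node, the absence of two-magnon
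reflection in any momentum window around $\pi/2$ forces the transmission
amplitudes into different legs to anticommute. No network that starts from
the polarized state can then split a spin wave (Sec.~III).
\item[(iii)] We find the optimal coherence for all $n$ and $m$, and the
smallest memory that works for all $n$ (Sec.~IV).
\item[(iv)] A triangle of spins holding one magnon gives a many-magnon
$Y$-splitter with two-spin $XY$ couplings only, up to an explicit error
(Sec.~V).
\end{enumerate}
Section VI applies the splitter to entanglement generation and
interferometry. The Clifford node, Eq.~(\ref{cliff}) below, is the
construction of Refs.~\cite{CT,Backens}. What we add about it is its
optimality and its realization with two-spin couplings.

All legs are spin-$1/2$ chains with the bond Hamiltonian
\begin{equation}
J\,(S_i^+S_{i+1}^-+\mathrm{H.c.}),
\end{equation}
and $H_{\rm legs}$ is the sum of these terms. The input leg $A$ has sites
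$j\le0$, and the output legs $p=1,\dots,m$, with $m\ge2$, have sites $x\ge1$.
The state with all leg spins down is $|d\rangle$. No bosonic approximation is
made. We set $J=1$ in Secs.~II--IV.

\section{Star-shaped beam splitter for many magnons and its reduction}

We begin with the simplest family of nodes. The couplings of Ref.~\cite{YSS}
are replaced by operators $\Gamma_p$ on a finite-dimensional ancilla, which
starts in a unit vector $v$:
\begin{equation}
H=H_{\rm legs}+\sum_{p=1}^m\left(\Gamma_pS_{p,1}^+S_{A,0}^-+\mathrm{H.c.}\right).
\label{direct}
\end{equation}
Let $\mathcal M_r$ be the span of the vectors
$\Gamma_{p_1}\cdots\Gamma_{p_r}v$. The \emph{$n$-magnon matching condition}
is
\begin{subequations}\label{match}
\begin{align}
\sum_p\Gamma_p^\dagger\Gamma_p\,w&=w &&(w\in\mathcal M_r,\ r\le n-1),
\label{ma}\\
(\Gamma_p\Gamma_q+\Gamma_q\Gamma_p)\,w&=0 &&(p\ne q,\ w\in\mathcal M_r,\ r\le n-2).
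\label{mb}
\end{align}
\end{subequations}
For $n=1$ and scalar $\Gamma_p$, this is the condition of Ref.~\cite{YSS}.

We show that under Eq.~(\ref{match}) the network reduces to one homogeneous
spin chain for up to $n$ input magnons. For $r\le n$ and
$x_1<\dots<x_a\le0<x_{a+1}<\dots<x_r$, define
\begin{equation}
|x_1\dots x_r\rangle=\sum_{p_{a+1},\dots,p_r}
\Gamma_{p_{a+1}}\cdots\Gamma_{p_r}v\otimes
\prod_{\ell\le a}S^+_{A,x_\ell}\prod_{\ell>a}S^+_{p_\ell,x_\ell}|d\rangle .
\label{virtual}
\end{equation}
These states are orthonormal by Eq.~(\ref{ma}). Each term of $H$ moves one
magnon by one step, and there are three cases.
\begin{enumerate}
\item[(a)] A step within the legs to a position that is not among the
$x_\ell$ gives the corresponding state (\ref{virtual}).
\item[(b)] A step from $0$ to an unoccupied position $1$ supplies the
required factor $\Gamma_p$. The reverse step supplies
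$\sum_p\Gamma_p^\dagger\Gamma_p$, which acts as the identity by
Eq.~(\ref{ma}).
\item[(c)] A step onto the position of a neighboring magnon is blocked if
both would lie in the same leg. If they would lie in legs $p\ne q$, the same
spin configuration arises from two assignments of the labels. Its amplitude
contains $\Gamma_p\Gamma_q+\Gamma_q\Gamma_p$ and vanishes by Eq.~(\ref{mb}).
\end{enumerate}
Thus $H$ acts on the states (\ref{virtual}) exactly as the homogeneous $XY$
chain acts on its spin configurations, and so do the spin operators of leg
$A$. No magnon is reflected, for any momenta and any overlap of the wave
packets. The argument also covers finite legs and position-dependent
couplings, provided all outputs have the same length and coupling profile.

For scalar couplings $\cos\theta$ and $\sin\theta$, case (c) fails. It leaves
a term of norm $|\sin2\theta|$ in $H|0,1\rangle$ that is orthogonal to the
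virtual chain. A solution of Eq.~(\ref{match}) for all $n$ is
\begin{equation}
\Gamma_p=t_p\gamma_p,\qquad \{\gamma_p,\gamma_q\}=2\delta_{pq},\qquad
\sum_p|t_p|^2=1,
\label{cliff}
\end{equation}
with Hermitian matrices $\gamma_p$ of size $2^{\lfloor m/2\rfloor}$.

\section{Matching condition for an arbitrary node}

One might hope to avoid Eq.~(\ref{mb}) by using a larger node, with
resonators, higher spins or multi-spin interactions. We now exclude this. Let
\begin{equation}
H=H_{\rm legs}+H_O+(S_{A,0}^+X+\mathrm{H.c.}),
\label{general}
\end{equation}
where $H_O$ and $X$ act on a finite-dimensional system $O$ and on the first
spins of the outputs. We require only that $H$ conserve the total magnon
number, including that of $O$. Any such junction that involves finitely many
spins takes this form once those spins are counted as part of $O$. Note that
$H$ is bounded in each sector of fixed magnon number.

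The network starts in a stationary state $v\otimes|d\rangle$ of definite
magnon number, whose energy we set to zero. The \emph{memory} $\mathcal M$ is
the space of all states $w\otimes|d\rangle$ with this energy and this magnon
number. We write them simply as $w$.

\emph{Definition and statement.} On leg $A$ we use the Jordan--Wigner
operators $c_j=S^-_{A,j}\prod_{l<j}(-1)^{n_l}$. They obey
$[c_j,H]=c_{j-1}+c_{j+1}$ for $j\le-1$, and
\begin{equation}
[c_0,H]=c_{-1}+F,\qquad F=(-1)^{N_A}X,
\end{equation}
where $N_A$ counts the magnons in $A$. The operators $F$ and $F^\dagger$
anticommute with all $c_j$ and $c_j^\dagger$. A right-moving wave packet is
$\phi_j(t)=\int_0^\pi\hat\phi(k)e^{-ikj-2it\cos k}dk$, with $\hat\phi$ smooth
and compactly supported in $(0,\pi)$. With $Y(t)=e^{iHt}Ye^{-iHt}$, put
\begin{equation}
A_\phi^\dagger(t)=\sum_{j\le0}[\phi_j(t)-\phi_{2-j}(t)]\,c_j^\dagger(t).
\end{equation}
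The equations of motion give
\begin{equation}
\frac{d}{dt}A_\phi^\dagger(t)=i\,s_\phi(t)F^\dagger(t),\qquad
s_\phi=\phi_0-\phi_2 .
\label{eom}
\end{equation}
The signal $s_\phi(t)=\int\hat s_\phi(\omega)e^{-i\omega t}d\omega$ decays
rapidly, and $\hat s_\phi$ can be any smooth function with compact support in
$(-2,2)$. Hence the norm limits $a^\dagger(\phi)=A^\dagger_\phi(-\infty)$ and
$a^\dagger_{\rm out}(\phi)=A^\dagger_\phi(+\infty)$ exist. They create an
incident and a reflected magnon, respectively. The incident operators obey
canonical anticommutation relations.

Fix $\delta>0$, as small as we like. We call the node \emph{reflectionless
for $n$ magnons} if $\langle N_A(t)\rangle\to0$ as $t\to\infty$ in every
state $a^\dagger(\phi_1)\cdots a^\dagger(\phi_r)v$ with $r\le n$ and momenta
in the window $|2\cos k|<\delta$. Let $\mathcal G_n$ be the subspace of those
$w\in\mathcal M$ for which
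\begin{equation}
a_{\rm out}(\chi)\,a^\dagger(\phi_1)\cdots a^\dagger(\phi_r)\,w=0
\label{noref}
\end{equation}
for all such incident packets and all $\chi$, and put
$\mathcal G_0=\mathcal M$. Since $A_\chi^\dagger(t)A_\chi(t)$ is bounded by a
constant times $N_A(t)$, a reflectionless node has $v\in\mathcal G_n$. Our
main result is the following.

\emph{For $w\in\mathcal G_1$, a magnon of momentum $k$ is transmitted into
leg $p$ with a memory-valued amplitude $T_p(k)w\in\mathcal M$. For all $k,k'$
outside a set of measure zero,}
\begin{subequations}\label{main}
\begin{align}
\sum_p\|T_p(k)w\|^2&=\|w\|^2 &&(w\in\mathcal G_1),\label{iso}\\
T_p(k)\,\mathcal G_n&\subset\mathcal G_{n-1} &&(n\ge1),\label{chain}\\
T_p(k)T_q(k')w&=-T_q(k')T_p(k)w &&(p\ne q,\ w\in\mathcal G_2).\label{exch}
\end{align}
\end{subequations}
The proof has five steps.

\emph{Step 1: extension beyond the window.} We use retarded functions, as in
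Ref.~\cite{LSZ}. For $Y=F$ or $F^\dagger$, the operator $Y(t)$ anticommutes
with $A_\phi^\dagger(t)$. Equation (\ref{eom}) therefore gives
\begin{equation}
\{Y(t),a^\dagger(\phi)\}=-i\int_{-\infty}^ts_\phi(t')\{Y(t),F^\dagger(t')\}dt',
\qquad
a_{\rm out}(\chi)=a(\chi)-i\int\bar s_\chi(t)F(t)\,dt .
\label{ret}
\end{equation}
We have $c_j(t)w=0$ for $w\in\mathcal M$, and hence
$F(t)w=a_{\rm out}(\chi)w=0$. So Eq.~(\ref{noref}) implies
\[
\{a_{\rm out}(\chi),a^\dagger(\phi_1)\}w=0\quad(w\in\mathcal G_1),\qquad
[\{a_{\rm out}(\chi),a^\dagger(\phi_1)\},a^\dagger(\phi_2)]w=0\quad(w\in\mathcal G_2).
\]
We insert Eq.~(\ref{ret}) in both. From the first we subtract the same
identity for the homogeneous chain, where $\{F(t),F^\dagger(t')\}$ is a
number $g(t-t')$. In the second we use
\begin{equation}
[\{Y_1,Y_2\},Y_3]=[Y_1,\{Y_2,Y_3\}]+[Y_2,\{Y_1,Y_3\}].
\label{jac}
\end{equation}
The result, for $w\in\mathcal G_r$ and $r=1,2$, is
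\begin{equation}
\int dt\,\bar s_\chi(t)\,e^{iHt}\int d^r\tau\,
\prod_{a=1}^rs_{\phi_a}(t-\tau_a)\,\kappa_r(\tau)=0,
\label{kernel}
\end{equation}
with the bounded kernels
\begin{align*}
\kappa_1(\tau)&=\left(\{F,F^\dagger(-\tau)\}-g(\tau)\right)w &&(\tau>0),\\
\kappa_2(\tau_1,\tau_2)&=[\{F,F^\dagger(-\tau_1)\},F^\dagger(-\tau_2)]w
&&(0<\tau_1<\tau_2).
\end{align*}
The kernel $\kappa_2$ is extended antisymmetrically, and both vanish if some
$\tau_a<0$.

Take $E\in[-2,2]$. There are an open interval $I\ni E$ and an open box
$Q\subset(-\delta,\delta)^r$ such that the numbers $\sum_a\omega_a-E'$, with
$\omega\in Q$ and $E'\in I$, lie in a compact subset of $(-2,2)$. (For
$E=\pm2$, take the $\omega_a$ small and of the sign of $E$.) Choose
$\hat s_\chi=1$ on this subset, let the incident frequencies lie in $Q$, and
apply the spectral projector $1_I(H)$ to Eq.~(\ref{kernel}). The
$t$-integral then returns $2\pi$ times the value at $t=0$ of the function
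that multiplies $\bar s_\chi$. So the Fourier transform of $1_I(H)\kappa_r$
vanishes on $Q$.

This transform is the boundary value of a function analytic for
$\mathrm{Im}\,\omega_a>0$, because $\kappa_r$ is bounded and supported in
$\tau_a\ge0$. Such a function is zero if its distributional boundary value
vanishes on an open set (Ref.~\cite{SW}, Theorem 2-17). Hence
$\Pi\kappa_r=0$, where $\Pi=1_{[-2,2]}(H)$. The Heisenberg operators are
entire functions of time in each sector, so for all times
\begin{align}
\Pi\left(\{F(t),F^\dagger(t')\}-g(t-t')\right)w&=0 &&(w\in\mathcal G_1),
\label{F1}\\
\Pi\,[\{F(t),F^\dagger(t_1)\},F^\dagger(t_2)]\,w&=0 &&(w\in\mathcal G_2).
\label{F2}
\end{align}

\emph{Step 2: the virtual chain.} Continue the input leg through the node by
the recursion
\begin{equation}
f_j=c_j\quad(j\le0),\qquad f_{j+1}=[f_j,H]-f_{j-1}\quad(j\ge0).
\end{equation}
Then $f_1=F$ and $[H,f_j^\dagger]=f^\dagger_{j-1}+f^\dagger_{j+1}$ for all
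$j\in\mathbb Z$. For $j\ge1$, $f_j$ acts on the outputs only at sites
$x\le j$. Apart from the factor $(-1)^{N_A}$, it acts on $A$ only at sites
$l\ge2-j$. Each $f_j$ is a linear combination of time derivatives of the
$c_l(t)$ at $t=0$, with coefficients that do not depend on the node.

Equation (\ref{eom}) holds for every square-summable solution $\phi_j(t)$ of
the free lattice equation. Integrating it between $0$ and $t$ expresses
$c_l^\dagger(t)$ through the $c_i^\dagger(0)$ and an integral of $F^\dagger$.
It also expresses $\{Y(t),c_i^\dagger(0)\}$ as an integral of
$\{Y(t),F^\dagger(t')\}$. Therefore $\{c_l(t),c_i^\dagger(0)\}$ is a number
plus a double integral of $\{F,F^\dagger\}$, and
$\{c_l^\dagger(t),c_i^\dagger(0)\}$ is a double integral of
$\{F^\dagger,F^\dagger\}$. The coefficients are those of the homogeneous
chain. We use Eq.~(\ref{F1}), shift both times by applying $e^{iHt'}$, and
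differentiate. Since $f_lw=0$, this gives
\begin{equation}
\Pi\,(f_lf_j^\dagger-\delta_{lj})\,w=0\qquad(l,j\in\mathbb Z,\ w\in\mathcal G_1).
\label{car}
\end{equation}
As $\Pi w=w$, the vectors $f_j^\dagger w$ are orthogonal and have norm
$\|w\|$. They span a homogeneous chain under $H$, so they lie in the range of
$\Pi$. So does $F^\dagger(t)w=e^{iHt}f_1^\dagger w$.

Now let $w\in\mathcal G_2$ and $\xi=\{F^\dagger(t_1),F^\dagger(t_2)\}w$.
Symmetrizing Eq.~(\ref{F2}) in $t_1,t_2$ and using Eq.~(\ref{jac}), we get
$\Pi F(t)\xi=0$ for all $t$. Hence
\[
\|\xi\|^2=\langle F^\dagger(t_2)w,F(t_1)\xi\rangle
+\langle F^\dagger(t_1)w,F(t_2)\xi\rangle=0 .
\]
The second double integral above thus annihilates $w$. Shifting times and
differentiating as before yields
\begin{equation}
f_i^\dagger f_j^\dagger w=-f_j^\dagger f_i^\dagger w\qquad
(i,j\in\mathbb Z,\ w\in\mathcal G_2).
\label{pauli}
\end{equation}

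\emph{Step 3: transmission of one magnon.} Suppose that a bounded family of
vectors $C(x,j)$, with $x\ge1$ and $j\in\mathbb Z$, vanishes for $x>j$ and
obeys
\begin{equation}
HC(x,j)=C(x,j+1)+C(x,j-1)-C(x+1,j)-C(x-1,j)\qquad(x\ge2).
\label{wave}
\end{equation}
We claim that $C(x,j)=\alpha(j-x)$ with $H\alpha=0$. Indeed, if $C$ depends
only on $j-x$ for $j-x<s$, then Eq.~(\ref{wave}) gives
$C(x,x+s)-C(x-1,x-1+s)=H\alpha(s-1)$. Boundedness in $x$ forces both sides to
vanish, and the claim follows by induction on $s$.

Let $w\in\mathcal G_1$. First take
$C=(c_{1-x}f_j^\dagger-\delta_{1-x,j})w$. The hypotheses hold by Step 2, so
$HC=0$. Then $C=\Pi C=0$ by Eq.~(\ref{car}). Thus leg $A$ is empty in
$f_j^\dagger w$ for $j\ge1$.

On the outputs, define $b_{p,x}=S^-_{p,x}\prod_{y>x}(-1)^{n_{p,y}}$. This
operator obeys $[b_{p,x},H]=b_{p,x-1}+b_{p,x+1}$ for $x\ge2$, and it commutes
with $f_j^\dagger$ for $x>j$. The claim applies to $C=b_{p,x}f_j^\dagger w$
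and gives
\begin{equation}
b_{p,x}f_j^\dagger w=\alpha_p(j-x)w,\qquad H\alpha_p(s)w=0,\qquad
\alpha_p(s)=0\ \ (s<0).
\label{alpha}
\end{equation}
The vector $\alpha_p(s)w=b_{p,1}f_{1+s}^\dagger w$ has its magnons in a
bounded region. If it had a magnon on a leg, $H$ would move the outermost one
to a site that is empty in every component, contradicting $H\alpha_p(s)w=0$.
Hence $\alpha_p(s)w\in\mathcal M$, and $f_j^\dagger w$ has at most one magnon
on the outputs.

For a finitely supported sequence $u$, the vectors
$\sum_ju_jf^\dagger_{j+L}w$ tend weakly to zero as $L\to\infty$. Their
component with empty legs lies in a finite-dimensional space, so it tends to
zero in norm. It follows that
\[
\sum_p\sum_{x\in\mathbb Z}\Big\|\sum_ju_j\alpha_p(j-x)w\Big\|^2=\|u\|^2\|w\|^2 .
\]
By Plancherel's theorem, Eq.~(\ref{iso}) holds for
\begin{equation}
T_p(k)=\sum_{s\ge0}\alpha_p(s)e^{-iks}.
\end{equation}
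Because the $f_j^\dagger w$ form a homogeneous chain that continues leg $A$,
we have $a^\dagger(\phi)w=\sum_j\phi_j(0)f_j^\dagger w$. By
Eq.~(\ref{alpha}), the amplitude of this state at site $x$ of leg $p$ at time
$t$ is $\int\hat\phi(k)T_p(k)w\,e^{-ikx-2it\cos k}dk$. So $T_p(k)$ is the
transmission amplitude.

\emph{Step 4: the memory after one magnon.} Let $w\in\mathcal G_n$. In
Eq.~(\ref{noref}), replace the packet that acts first on $w$ by a packet
$\phi$ translated by $L$ sites to the right. This keeps its momenta in the
window. Now apply $b_{q,L}$. In each sector, $a^\dagger$ and $a_{\rm out}$
are norm limits of operators that act on bounded parts of the outputs, as one
sees by truncating the integral of Eq.~(\ref{eom}) and the power series of
$F(t)$. They therefore commute with $b_{q,L}$ in the limit $L\to\infty$. On
the translated packet, $b_{q,L}$ gives $\int\hat\phi(k)T_q(k)w\,dk$ for every
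$L$. Hence this vector lies in $\mathcal G_{n-1}$.

For $u\perp\mathcal G_{n-1}$, the function $\langle u,T_q(k)w\rangle$ then
vanishes on the window. It is a one-sided Fourier series with square-summable
coefficients, so it vanishes identically by the theorem of F.~and M.~Riesz.
Thus $\alpha_q(s)\mathcal G_n\subset\mathcal G_{n-1}$, which proves
Eq.~(\ref{chain}).

\emph{Step 5: exchange of two magnons.} For $w\in\mathcal G_2$ and $y\ge1$,
put
\[
G(y;i,j)=b_{q,y}f_i^\dagger f_j^\dagger w-f_i^\dagger\alpha_q(j-y)w
+f_j^\dagger\alpha_q(i-y)w .
\]
By Eq.~(\ref{pauli}), $G$ is antisymmetric in $i,j$. By Eq.~(\ref{alpha}) it
vanishes for $y>i$, and hence for $y>\min(i,j)$. Each of its three terms
satisfies
\begin{equation}
G(y-1;i,j)+G(y+1;i,j)=\sum_\pm\,[G(y;i\pm1,j)+G(y;i,j\pm1)]-HG(y;i,j)
\qquad(y\ge2).
\label{wave2}
\end{equation}
Assume that $G=0$ for $y>\min(i,j)-\mu$, which is true for $\mu=0$. Take
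$i<j$ and $y=i-\mu\ge1$. In Eq.~(\ref{wave2}) written at $y+1$, only two
terms survive, and they give $G(y;i,j)=G(y+1;i+1,j)$. We repeat this until
the two indices coincide, where $G$ vanishes by antisymmetry. The assumption
therefore holds for $\mu+1$, and by induction $G=0$.

Since $\alpha_q(s)w\in\mathcal G_1$, applying $b_{p,x}$ to $G=0$ gives
\begin{equation}
b_{p,x}b_{q,y}f_i^\dagger f_j^\dagger w=
[\alpha_p(i-x)\alpha_q(j-y)-\alpha_p(j-x)\alpha_q(i-y)]\,w .
\end{equation}
For $p\ne q$ the operators $b_{p,x}$ and $b_{q,y}$ commute, so the right side
is unchanged under $(p,x)\leftrightarrow(q,y)$. Given $s,s'\ge0$, choose
$i>s$, $j>i+s'$, $x=i-s$ and $y=j-s'$. Then $i-y<0$, and
\begin{equation}
\alpha_p(s)\alpha_q(s')w=-\alpha_q(s')\alpha_p(s)w .
\label{alphaexch}
\end{equation}
Outside a null set of $k$, the operator $T_p(k)$ lies in the
finite-dimensional span of the $\alpha_p(s)$. So Eq.~(\ref{exch}) follows,
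including the case $k=k'$. This completes the proof.

Two consequences are immediate. First, for the nodes (\ref{direct}) we have
$\alpha_p(0)=\Gamma_p$. If $v\in\mathcal G_n$, then
$\mathcal M_r\subset\mathcal G_{n-r}$ by Step 4, and Eq.~(\ref{alphaexch})
gives Eq.~(\ref{mb}). For $w\in\mathcal G_1$, Step 3 gives
$0=c_0f_2^\dagger w=(\sum_p\Gamma_p^\dagger\Gamma_p-1)w$, which is
Eq.~(\ref{ma}). Together with Sec.~II, this shows that \emph{the node
(\ref{direct}) is reflectionless for $n$ magnons if and only if
Eq.~(\ref{match}) holds.}

Second, if $\dim\mathcal M=1$ the $T_p$ are numbers, and Eq.~(\ref{exch})
allows only one of them to be nonzero. This is the case for every network
that starts with all its spins down, since that is the only state without
magnons. \emph{If such a network sends a magnon into more than one output, it
is not reflectionless for two magnons, however its finite node is designed.}

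\section{Optimal coherence and memory of the beam splitter}

A memory can record which leg a magnon took. To see how much it must record,
consider a single incident magnon of momentum $k$. The fidelity of the output
with the $W$ state $m^{-1/2}\sum_pe^{-i\eta_p}|p\rangle$ of the leg index is
\begin{equation}
\mathcal F=\frac1m\Big\|\sum_pe^{i\eta_p}T_p(k)v\Big\|^2 .
\end{equation}
For a wave packet this quantity is averaged over $k$. We show that
\emph{among all finite nodes that are reflectionless for $n$ magnons,}
\begin{equation}
\max\mathcal F=\frac{2n+m-2}{nm}.
\label{opt}
\end{equation}

Write $\Gamma_p=e^{i\eta_p}T_p(k)$ and
$\Xi_{p_1\dots p_n}=\Gamma_{p_n}\cdots\Gamma_{p_1}v$. Let $\mathcal S_r$ be
the space of rank-$r$ tensors over $\mathbb C^m$ that change sign when two
adjacent unequal indices are exchanged. By Eq.~(\ref{main}), $\Xi$ is a unit
vector of $\mathcal S_n\otimes\mathcal M$, and
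\begin{equation}
m\mathcal F=\sum_{p_2,\dots,p_n}\Big\|\sum_p\Xi_{pp_2\dots p_n}\Big\|^2 .
\end{equation}
An orthonormal basis of $\mathcal S_r$ is labeled by occupation numbers
$\nu=(\nu_1,\dots,\nu_m)$ with sum $r$. The vector $|\nu\rangle$ is the
normalized sum of all index words with these occupations, each weighted by
$-1$ to the power of its number of inversions. In this basis, fixing the
first index to be $p$ is the map $\beta_p/\sqrt r$, where
\begin{equation}
\beta_p|\nu\rangle=(-1)^{\nu_1+\dots+\nu_{p-1}}\sqrt{\nu_p}\,|\nu-e_p\rangle
\end{equation}
and $e_p$ is the $p$th unit vector. Thus
$m\mathcal F=\|\mathcal B\,\Xi\|^2/n$ with $\mathcal B=\sum_p\beta_p$.

Each $\beta_p$ is a boson operator, while
$\{\beta_p,\beta_q\}=\{\beta_p,\beta_q^\dagger\}=0$ for $p\ne q$. This is
Green's representation of a paraboson \cite{Green}, and it gives
\begin{equation}
\mathcal B\mathcal B^\dagger+\mathcal B^\dagger\mathcal B
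=\sum_p(2\nu_p+1)=2r+m\qquad\text{on }\mathcal S_r .
\label{para}
\end{equation}
So $\mathcal B\mathcal B^\dagger\le2n+m-2$ on $\mathcal S_{n-1}$. Hence
$\|\mathcal B\,\Xi\|^2\le2n+m-2$, which is the upper bound in
Eq.~(\ref{opt}).

To attain it, note that $\dim\mathcal S_{n-1}>\dim\mathcal S_{n-2}$, with
$\mathcal S_{-1}=0$. There is therefore a nonzero $\zeta\in\mathcal S_{n-1}$
with $\mathcal B\zeta=0$. By Eq.~(\ref{para}), the unit vector
$v\propto\mathcal B^\dagger\zeta$ has $\|\mathcal Bv\|^2=2n+m-2$. In the
manner of sequential state generation \cite{Schon}, we take the node
(\ref{direct}) with the ancilla $\bigoplus_{r=0}^n\mathcal S_r$. We set
$\Gamma_p=\beta_p/\sqrt r$ on $\mathcal S_r$ for $r\ge1$, and $\Gamma_p=0$ on
$\mathcal S_0$. This node satisfies Eq.~(\ref{match}) and reaches the value
(\ref{opt}). A direct sum over the $m$ cyclic relabelings of the legs makes
the splitting probabilities equal without changing $\mathcal F$.

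Equation (\ref{opt}) equals $1$ only for $n=1$ or $m=2$. For three or more
outputs, the single-magnon coherence obtained in Ref.~\cite{YSS} is thus
incompatible with the absence of two-magnon reflection.

A node that is reflectionless for all $n$ has $\mathcal F\le2/m$. The
Clifford node with $t_p=e^{i\pi p/m}/\sqrt m$ attains this value. Indeed,
$\mathcal C=\sum_p\Gamma_p$ obeys $\mathcal C^2=0$ and
$\{\mathcal C,\mathcal C^\dagger\}=2$, so any unit vector with
$\mathcal C^\dagger v=0$ has $\|\mathcal Cv\|^2=2$.

This node also has the smallest possible memory. Let a node be reflectionless
for all $n$, and let $\mathcal M_v$ be the space generated from $v$ by the
$\alpha_p(s)$. By Step 4, $\mathcal M_v\subset\mathcal G_2$. Assume that
earlier magnons cannot close an output, in the sense that each $T_p(k)$ is
invertible on $\mathcal M_v$ for a set of $k$ of positive measure. Choosing
one such $k$ for each $p$, we obtain $m$ invertible, pairwise anticommuting
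operators. Their squares commute with all of them. On a joint eigenspace of
the squares, the rescaled operators generate a Clifford algebra, so
\begin{equation}
\dim\mathcal M\ge2^{\lfloor m/2\rfloor}.
\end{equation}
The assumption excludes a mere switch, in which the $\Gamma_p$ are orthogonal
projectors and every magnon follows the first one.

\section{Y-shaped beam splitter with two-spin couplings}

For two outputs $B$ and $C$, one ancilla spin $\tau$ suffices:
\begin{equation}
\Gamma_B=\cos\theta\,\tau^z,\qquad\Gamma_C=\sin\theta\,\tau^x .
\label{Y}
\end{equation}
In Eq.~(\ref{direct}) these are three-spin interactions. We now obtain them
from two-spin $XY$ couplings, using the qubit that three spins of total spin
$1/2$ carry in addition to their spin \cite{DiV}. A strongly coupled triangle
also appears in Ref.~\cite{Buccheri}, where a three-spin term removes this
degeneracy. Here the degeneracy serves as the memory.

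Replace site $0$ of leg $A$ by three spins $\mathbf S_1,\mathbf S_2,\mathbf
S_3$ with total spin $\mathbf S$, and let
\begin{align}
H&=H_{\rm legs}+\Lambda K+V,\qquad
K=1+\sum_{i<j}(S_i^+S_j^-+\mathrm{H.c.}),\qquad\Lambda>0,\\
V&=J\left(S^+_{A,-1}L_A+\cos\theta\,S^+_{B,1}L_B+\sin\theta\,S^+_{C,1}L_C
+\mathrm{H.c.}\right),
\end{align}
where
\begin{equation}
L_A=S_1^-+S_2^-+S_3^-,\qquad L_B=S_3^--\tfrac12(S_1^-+S_2^-),\qquad
L_C=\tfrac{\sqrt3}{2}(S_1^--S_2^-).
\end{equation}
All couplings are real and of $XY$ type.

Since $K=\mathbf S^2-(S^z)^2-1/2$, it vanishes on the four states of total
spin $1/2$ and is at least $1$ on the others. Let $P$ project onto these four
states. They form the product of a spin $1/2$ and a qubit $\tau$, on which
the transpositions of the three spins act as
\[
P_{12}=-\tau^z,\qquad P_{23}=\tfrac12(\tau^z-\sqrt3\,\tau^x),\qquad
P_{13}=\tfrac12(\tau^z+\sqrt3\,\tau^x).
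\]
On this subspace $\mathbf S\cdot\mathbf S_i=(1-2P_{jk})/4$, where
$\{i,j,k\}=\{1,2,3\}$. The Wigner--Eckart theorem then gives
$P\mathbf S_iP=\mathbf S\,(1-2P_{jk})/3$, and so
\begin{equation}
PL_AP=S^-,\qquad PL_BP=S^-\tau^z,\qquad PL_CP=S^-\tau^x .
\end{equation}
Thus $H_{\rm eff}=H_{\rm legs}+PVP$ is exactly the node (\ref{Y}), with
$\mathbf S$ in the role of site $0$.

\emph{For every unit vector $\psi=P\psi$, whatever its magnon number and
whatever the lengths of the legs,}
\begin{equation}
\left\|e^{-iHt}\psi-e^{-iH_{\rm eff}t}\psi\right\|\le\frac J\Lambda\,(6+42J|t|).
\label{err}
\end{equation}
To prove this we use the first-order Schrieffer--Wolff generator
$Z=(\Lambda K)^{-1}(1-P)VP$, with the inverse taken on the range of $1-P$.
The operators $L_A,L_B,L_C$ have norm at most $2$, and $L_A$ commutes with
$P$. Hence $\|V\|\le5J$ and $\|Z\|\le3J/\Lambda$. Moreover, $Z$ acts only on
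the triangle and on the first sites of $B$ and $C$, so
$\|[H_{\rm legs},Z]\|\le4J\|Z\|$. With $\psi(t)=e^{-iH_{\rm eff}t}\psi$, a
direct calculation gives
\begin{equation}
(H-i\partial_t)(1-Z)\psi(t)=-\left([H_{\rm legs},Z]+VZ-ZPVP\right)\psi(t).
\end{equation}
The right side has norm at most $14J\|Z\|$. By Duhamel's formula,
$e^{-iHt}(1-Z)\psi$ differs from $(1-Z)\psi(t)$ by at most $14J|t|\,\|Z\|$.
Removing the two factors $1-Z$ costs another $2\|Z\|$, which proves
Eq.~(\ref{err}). The proof also applies to position-dependent couplings
bounded by $J$.

The bound controls the full many-body state of a pulse of any density. For a
pulse of duration $t$, the error is small once $\Lambda\gg J(1+Jt)$. The
device requires the triangle to start with one magnon rather than none.

\section{Entangler and interferometer for many magnons}

Let the qubit of the node (\ref{Y}) start in $|+\rangle$, where
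$\tau^y|\pm\rangle=\pm|\pm\rangle$. In the triangle, these are the two chiral
one-magnon states. We have
\[
\Gamma_B|\pm\rangle=\cos\theta\,|\mp\rangle,\qquad
\Gamma_C|\pm\rangle=\pm i\sin\theta\,|\mp\rangle .
\]
The memory therefore factors out of each state (\ref{virtual}), and the
$\ell$th magnon to pass the node is left in the superposition
\begin{equation}
\chi_\ell=\cos\theta\,|B\rangle+(-1)^{\ell-1}i\sin\theta\,|C\rangle .
\label{chi}
\end{equation}
The memory records only the parity of the number of transmitted magnons. Once
all the magnons of a pure input of fixed magnon number have passed, the
output is pure. If the input superposes even and odd numbers, coherence is
restored by measuring $\tau^z$ and applying $(-1)^{N_B+N_C}$ for the outcome
$-1$.

Suppose that the state of the virtual chain is a Slater determinant of $n$
orthonormal orbitals that lie beyond the node. In Eq.~(\ref{virtual}), move
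all factors $\Gamma_B$ to the left. The resulting sign is the one needed to
reorder the arguments of the determinant so that the positions in $B$ come
first. The Laplace expansion of the determinant is then a Schmidt
decomposition between $B$ and $C$. It has one term for each subset of $r$
orbitals, with weight $\cos^{2r}\theta\,\sin^{2(n-r)}\theta$. The
entanglement entropy is therefore
\begin{equation}
-n\left(\cos^2\theta\log_2\cos^2\theta+\sin^2\theta\log_2\sin^2\theta\right),
\end{equation}
however strongly the packets overlap. A balanced splitter yields $n$ ebits
from $n$ magnons.

The process can be completed in a finite time. Take three legs of $M\ge2$
sites, and give the virtual chain the couplings
$J_\ell=(J/M)\sqrt{\ell(2M-\ell)}$, $\ell=1,\dots,2M-1$. This chain maps
every spin configuration to its mirror image, up to a phase, at $t=\pi M/2J$
\cite{Christandl,Albanese}. For $\theta=\pi/4$, Eq.~(\ref{chi}) shows that an
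input leg with all spins up becomes exactly $M$ Bell pairs, one for each pair
of sites $(B,x)$ and $(C,x)$. This is the largest entanglement that the two
legs can hold. With the triangle in place of the three-spin node, the error
in the state is at most $(6+21\pi M)J/\Lambda$.

Finally, join two finite arms $B$ and $C$ of equal length to a leg $D$
through a second node. It has its own qubit $\tau'$, initially in
$|+\rangle$, and its couplings from the arms into $D$ are
$\Gamma'_B=\cos\theta\,\tau'^z$ and $\Gamma'_C=-\sin\theta\,\tau'^x$. We
extend the states (\ref{virtual}) by assigning $\chi_\ell$ to the $\ell$th
magnon while it is in the arms, and by letting each qubit hold the parity of
the number of magnons that have passed it. The step of that magnon into $D$
has amplitude $\cos^2\theta+\sin^2\theta=1$, and the reverse step recreates
$\chi_\ell$. Collisions cancel as in case (c) of Sec.~II, because the $BC$
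part of $\chi_\ell\otimes\chi_{\ell+1}$ is antisymmetric. The balanced-path
interferometer is thus again a homogeneous chain, and it recombines any
number of magnons into $D$.

In summary, a spin-wave beam splitter that does not reflect two magnons must
have a memory on which its transmission amplitudes anticommute. This fixes
its optimal coherence and singles out the $Y$-shaped network, which one
frustrated $XY$ triangle realizes to any desired accuracy over a given time.
Our restrictions concern exactly vanishing reflection. We have not determined
how small the reflection can be made by a large node without memory, or
whether two-spin couplings can give an exact many-magnon splitter.

\end{document}
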